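\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\no}[1]{\,{:}#1{:}\,}
\newcommand{\vt}{\vartheta}

\title{Explicit generators of supersymmetric $W$-algebras}
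\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct explicit free generators of the supersymmetric $W$-algebra of $\gl(m|n)$ for every odd nilpotent element and every level. The same construction gives free generators of all ordinary $W$-algebras of $\gl_N$. We also find a closed free field formula for the generators of the principal supersymmetric $W$-algebras of the four orthosymplectic series, in all ranks and at all noncritical levels.
\end{abstract}

\maketitle

\section{Introduction}

The principal $W$-algebras of type $A$ are generated by the coefficients of a product of first order differential operators. Quantum Drinfeld--Sokolov reduction attaches $W$-algebras to far more general data. It shows that they have free generators \cite{KW}, but it does not exhibit them. Formulas valid in all ranks are known for special families, among them the principal $W$-algebras of type $D$ \cite{LF} and the rectangular \cite{AM} and subregular \cite{GK} ones of type $A$. For general nilpotent elements of $\gl_N$, Ueda \cite{U} found the generators of conformal weights $1$ and $2$. The finite and the classical versions of that problem were solved by Brundan and Kleshchev \cite{BK} and by De Sole, Kac and Valeri \cite{DKV}.

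Supersymmetric $W$-algebras $W(\bar\g,f,k)$ go back to Madsen and Ragoucy \cite{MR}. Molev, Ragoucy and Suh \cite[Thm.~4.11]{MRS} proved the existence of free generators for $f$ in an $\osp(1|2)$ subalgebra, and wrote them down for the principal element of $\gl(n+1|n)$ \cite[Thm.~5.3]{MRS}. Generators of classical supersymmetric $W$-algebras were later obtained in \cite{RSS}, and Song \cite{S} described the quantum algebras at generic level by screening operators. Tanabe \cite{T} has recently solved the screening equations for the principal algebras of $\osp(2n\pm1|2n)$ up to rank four. To our knowledge no formula for general rank was available there.

Our first result makes the existence theorem of \cite{MRS} explicit for all odd nilpotent elements of $\gl(m|n)$ and all $k\in\C$, whether or not the element lies in an $\osp(1|2)$ subalgebra (Theorems~\ref{t:closed} and~\ref{t:free}). We replace the determinant by a matrix of sums over paths and divide its columns by one another with remainder. There is one division step for each size of Jordan block, and each quotient is a finite geometric series. The division is modelled on the Gauss decomposition in \cite{BK}. It takes place in a nonassociative algebra of differential operators, whose associators vanish in all the places where we need them to. The argument also gives free generators of every ordinary $W$-algebra of $\gl_N$ (Theorem~\ref{t:ord}).

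Our second result gives the generators of the principal supersymmetric $W$-algebras of $\osp(2n\pm1|2n)$, $\osp(2n|2n)$ and $\osp(2n+2|2n)$ for all $n$ and all $k\ne0$ (Theorems~\ref{t:ospin} and~\ref{t:ospfree}). They are normalized coefficients of one series, obtained by applying two Miura operators, placed at two points, to a power of the distance between the points. When the exponent is zero this is a supersymmetric form of the type $D$ construction of Lukyanov and Fateev \cite{LF}; see also \cite{P}. The series $\osp(2n\pm1|2n)$ requires the exponent $1/k-1$.

We do not obtain formulas for the exceptional superalgebras or, in the orthosymplectic case, for nonprincipal elements or for the critical level $k=0$.

\section{BRST cohomology}

\subsection{BRST complex}
We follow the terminology of \cite{HK,MRS}. A supersymmetric vertex algebra is a vertex superalgebra with an odd derivation $S$ whose square is the translation operator $T$. We write $a_{(n)}$ for $a_{(n|1)}$, so that $a_{(n|0)}=(Sa)_{(n)}$. Two elements \emph{commute} if their $\Lambda$-bracket is zero. Elements $w_i$ are \emph{free generators} if the ordered monomials in the $S^nw_i$ form a basis.

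Let $\g$ be a finite-dimensional Lie superalgebra with a nondegenerate even supersymmetric invariant form, and let $\g=\bigoplus_{j\in\frac12\Z}\g(j)$ be a grading in which $\g(j)$ is dual to $\g(-j)$. Put $\n=\bigoplus_{j>0}\g(j)$ and $\p=\bigoplus_{j\le0}\g(j)$. Fix an odd element $f\in\g(-\frac12)$. We assume that the grading is \emph{good}, meaning that the centralizer $\g^f$ lies in $\p$. The gradings defined by $\osp(1|2)$ subalgebras, which are the ones used in \cite{MRS}, are good.

Choose a homogeneous basis $u_\alpha$ of $\n$, and write $p(\alpha)=p(u_\alpha)$. A bar reverses parity. The complex $C$ is generated by the elements $\bar a$ for $a\in\g$ and by ghosts $\phi_\alpha$, $\phi^\alpha$ of parities $p(\alpha)$, $p(\bar\alpha)$. Their nonzero brackets are
\[
[\bar a_\Lambda\bar b]=(-1)^{p(a)p(\bar b)}\overline{[a,b]}+k\chi(a|b),\qquad
[\phi^\alpha{}_\Lambda\phi_\alpha]=[\phi_{\alpha\,\Lambda}\phi^\alpha]=1 .
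\]
Extend $u_\alpha\mapsto\phi_\alpha$ to a linear map $x\mapsto\phi_x$ which vanishes on $\p$. The differential is $Q=d_{(0|0)}$, where\footnote{The sign in the cubic term is the one that gives the formulas of \cite[Prop.~4.1]{MRS}. Statement numbers in \cite{MRS} refer to the preprint of January 2019.}
\begin{equation}\label{e:d}
d=\sum_\alpha\no{(\bar u_\alpha-(f|u_\alpha))\phi^\alpha}
+\frac12\sum_{\alpha,\beta}(-1)^{p(\bar\alpha)p(\beta)}\no{\phi_{[u_\alpha,u_\beta]}\phi^\beta\phi^\alpha},
\end{equation}
and $W(\bar\g,f,k)=H(C,Q)$. Rescaling the form amounts to rescaling $k$ and $f$.

For $a\in\p$ set $J_a=\bar a+\sum_\beta(-1)^{p(\bar a)p(\bar\beta)}\no{\phi^\beta\phi_{[u_\beta,a]}}$. These elements have the same brackets as the $\bar a$, and they generate a subalgebra $V(\p)$. Up to signs, $[J_{a\,\Lambda}\phi^\alpha]$ is given by the coadjoint action of $\p$ on $(\g/\p)^*$; it does not depend on $\Lambda$. For $x\in\g$ with component $\pi x$ in $\p$, put $\widetilde J_x=J_{\pi x}+(f|x)$. By \cite[Prop.~4.6]{MRS},
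\begin{equation}\label{e:QJ}
[d_\Lambda J_a]=\sum_\beta(-1)^{p(\bar a)p(\beta)}\no{\phi^\beta\widetilde J_{[u_\beta,a]}}
+k\sum_\beta(-1)^{p(\bar\beta)}(u_\beta|a)(S+\chi)\phi^\beta .
\end{equation}
Let $C_-$ be the subalgebra generated by $V(\p)$ and the $\phi^\alpha$. Its inclusion in $C$ is a quasi-isomorphism by \cite[Props.~4.9, 4.10]{MRS}, whose proofs do not use the $\osp(1|2)$ subalgebra.

\subsection{Free generating sets}
We use two gradings of $C_-$, in both of which $S$ has degree $\frac12$. The \emph{conformal weight} is given by $\Delta(J_a)=\frac12-j$ for $a\in\g(j)$ and $\Delta(\phi^\alpha)=j$ for $u_\alpha\in\g(j)$. The second grading is given by $\wt J_a=\frac12$ and $\wt\phi^\alpha=0$. The \emph{leading term} of an element is its nonzero component of lowest $\wt$. Here is the form of \cite[Thm.~4.11]{MRS} that we need.

\begin{proposition}\label{p:crit}
We have $W(\bar\g,f,k)=V(\p)\cap\ker Q$. This algebra has $\Delta$-homogeneous elements with leading terms $J_a$, where $a$ runs over a homogeneous basis of $\g^f$. Any family of such elements freely generates it.
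\end{proposition}

\begin{proof}
Write $Q=Q_0+Q_1$, where $Q_0$ preserves $\wt$ and $Q_1$ lowers it by $\frac12$. Then $Q_1\phi^\alpha=0$ and $Q_1J_a=\sum_\beta\pm(f|[u_\beta,a])\phi^\beta$. By goodness, $Q_1$ maps the span of the $J_a$ onto the span of the $\phi^\beta$, with kernel $J_{\g^f}$.

The space $C_-$ is the enveloping algebra of the Lie superalgebra of creation operators of the generators, and $Q_1$ is a derivation of this Lie superalgebra. Symmetrization therefore identifies $(C_-,Q_1)$ with a Koszul complex, whose cohomology is $V(\g^f)$ in ghost degree zero. The spaces of fixed $\Delta$ are finite-dimensional. Hence $H(C_-,Q)$ is concentrated in degree zero, and the leading terms of its elements span $V(\g^f)$. The leading terms of the ordered monomials in a family as in the statement form a basis of $V(\g^f)$. So these monomials form a basis of $H(C_-,Q)$.
\end{proof}

\subsection{Pyramids}
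Let $\g=\gl(m|n)$ with the supertrace form, and let $f$ be an odd nilpotent element. Choose a homogeneous Jordan basis of $\C^{m|n}$. Draw the Jordan blocks as rows of boxes, of lengths $l_i$, so that
\[
f=\sum_bE_{b^+b},
\]
where $b^+$ is the right neighbour of the box $b$. The parities $|b|$ alternate along each row. A \emph{pyramid} is a placement of the rows in which, for any two rows, the columns of one are among the columns of the other. It defines a grading by $\deg E_{ab}=\frac12(\col b-\col a)$.

The centralizer $\g^f$ has dimension $\sum_{h,i}\min(l_h,l_i)$. It has a basis of maps which send the first box of a row $h$ to one of the last $\min(l_h,l_i)$ boxes of a row $i$, and which kill the other rows. Thus every pyramid grading is good. If $f$ lies in an $\osp(1|2)$ subalgebra, then all $l_i$ are odd and the grading of \cite{MRS} comes from the centred pyramid.

We will work with the left-justified pyramid, as the next proposition allows. Its counterparts for finite and for ordinary $W$-algebras are proved in \cite{BG} and \cite{AKM}, and we use the same idea of exchanging two Lagrangian subspaces.

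\begin{proposition}\label{p:indep}
Up to isomorphism, $W(\bar\g,f,k)$ does not depend on the pyramid.
\end{proposition}

\begin{proof}
We reach the left-justified pyramid by repeatedly moving one step to the left all rows that do not start in the first column. One move changes the grading by $\delta/2$, where $\delta$ is a $\Z$-grading of $\g$ with values $0,\pm1$ and $\delta(f)=0$. The positive parts before and after the move are $\n=\mathfrak m\oplus\lf$ and $\n'=\mathfrak m\oplus\lf'$, where
\[
\mathfrak m=\n\cap\n',\qquad \lf=\g(\tfrac12)\cap\{\delta=-1\},\qquad \lf'=\g(0)\cap\{\delta=1\}.
\]
The subalgebra $\mathfrak N=\n+\n'$ satisfies $[\mathfrak N,\mathfrak N]\subset\mathfrak m$. The space $\lf'$ is abelian and is orthogonal to $\mathfrak N$ and to $f$. Since both gradings are good, $(f|[\,\cdot,\cdot\,])$ is a perfect pairing of $\lf$ with $\lf'$.

Let $a$ and $b$ run over bases of $\lf$ and $\lf'$, respectively. Let $\tilde d$ be the expression \eqref{e:d} written for $\mathfrak N$ in place of $\n$. Collecting the terms containing $\phi^b$ gives $\tilde d=d+\sum_b\no{J_b\phi^b}$.

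Let $K$ be generated by the ghosts $\phi_b,\phi^b$ and by a second system $\gamma^b,\Theta_b$ with the same brackets and parities. The differential defined by $d_K=\sum_b\no{\Theta_b\phi^b}$ sends $\gamma^b$ to $\pm\phi^b$ and $\phi_b$ to $\pm\Theta_b$. So $H(K)=\C$, and $C\otimes K$ with the element $d+d_K$ also computes $W(\bar\g,f,k)$.

Put $R=\big(\sum_b\pm\no{J_b\gamma^b}\big)_{(0|0)}$, with the signs chosen so that $R\Theta_b=J_b$. This is an even derivation commuting with $S$. It kills $J_b$, $\gamma^b$, $\phi^a$ and $\phi^b$. It sends a generator of $C$ to a combination of the $S\gamma^b$ and of products of the $\gamma^b$ with generators of higher $\delta$-degree. So $R$ is locally nilpotent and $e^R$ is an automorphism.

By \eqref{e:QJ} we have $[d_\Lambda J_b]=\sum_a\pm(f|[a,b])\phi^a$. Skew-symmetry now gives $Rd=\sum_a\no{\Theta_a\phi^a}$, where the $\Theta_a$ form a basis of the span of the $\gamma^b$. Also $Rd_K=\tilde d-d$, and $R^2$ kills $d$ and $d_K$. Hence
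\begin{equation}\label{e:mid}
e^R(d+d_K)=\tilde d+\sum_{\alpha}\no{\Theta_\alpha\phi^\alpha},
\end{equation}
where $\alpha$ runs over the basis of $\lf\oplus\lf'$ and the $\Theta_\alpha$ have constant brackets.

Starting from $\n'$ we arrive at a complex of the same form. It remains to compare the brackets of the $\Theta_\alpha$. Apply the square of the differential \eqref{e:mid} to $\phi_\alpha$. Since $[\mathfrak N,\mathfrak N]\subset\mathfrak m$, we get
\[
(\tilde d_{(0|0)})^2\phi_\alpha=\sum_\beta\pm[\Theta_{\beta\,\Lambda}\Theta_\alpha]\phi^\beta,
\]
with signs depending only on parities. So the brackets are determined by $\tilde d$, and the two complexes are isomorphic.
\end{proof}

\section{Differential operators over a vertex algebra}

Put $a\circ b=(-1)^{p(a)p(b)}\no{ba}$. Let $\Dc$ be the space of finite formal sums $P=\sum_nt_nS^n$ with coefficients $t_n\in C_-$, acting by $P(Y)=\sum_nt_n\circ S^nY$. Define a bilinear product on $\Dc$ by
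\begin{align}
S\star cS^m&=S(c)S^m+(-1)^{p(c)}cS^{m+1},\notag\\
t\star cS^m&=(-1)^{p(t)p(c)}\sum_{j\ge0}\frac{c_{(j-1)}t}{j!}\,S^{2j+m},\label{e:star}
\end{align}
and $tS^n\star P=t\star(S\star\cdots(S\star P))$, with $n$ factors $S$. The sum in \eqref{e:star} is the integral of the $\lambda$-bracket considered by Bakalov and Kac \cite{BaK}. The product is homogeneous for both gradings. On operators with commuting coefficients it is the usual composition.

Let $P\mapsto P^\sigma$ be the parity automorphism, with $S$ odd, and let $Q$ act on coefficients.

\begin{lemma}\label{l:star}
We have $Q(P\star P')=QP\star P'+P^\sigma\star QP'$. If the coefficients of $P$ commute with those of $P''$, then $(P\star P')\star P''=P\star(P'\star P'')$ for every $P'$.
\end{lemma}

\begin{proof}
Adjoin to $C_-$ a free even generator $\psi$ which commutes with everything, and set $Q\psi=0$. An operator $P$ is determined by $P(\psi)$. If $Y$ commutes with $t$, then quasi-associativity reads
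\[
\no{\no{Yc}t}=\sum_{j\ge0}\frac1{j!}\no{(T^jY)(c_{(j-1)}t)}.
\]
Since $S$ is a derivation of $\circ$, it follows that
\begin{equation}\label{e:comp}
P(P'(Y))=(P\star P')(Y)\quad\text{if $Y$ commutes with the coefficients of $P$}.
\end{equation}
For the first claim, take $Y=\psi$ and use $Q(P(X))=(QP)(X)+P^\sigma(QX)$. For the second, evaluate $P(P'(P''(\psi)))$ by \eqref{e:comp} in two ways: once with $Y=P''(\psi)$, and once starting from the inside with $Y=\psi$.
\end{proof}

We also adjoin an odd variable $\xi$, whose powers are linearly independent, by the rules
\[
P\xi^m\star P'\xi^n=(-1)^{mp(P')}(P\star P')\xi^{m+n},\qquad Q(P\xi^m)=(QP)\xi^m .
\]
Lemma~\ref{l:star} remains true in $\Dc[\xi]$. From now on $\deg$ means the degree in $\xi$. We set $\Delta(\xi)=\frac12$ and $\wt\xi=0$.

\section{Generators of $W(\bar\g,f,k)$ for $\g=\gl(m|n)$}

\subsection{The construction}
Take the left-justified pyramid of $f$. Its boxes are $(i,c)$ with $1\le c\le l_i$, and $e_i=(i,l_i)$ is the last box of row $i$. Write $J_{ab}=J_{E_{ab}}$. Define a matrix $L$ over $\Dc[\xi]$ by
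\[
L_{ab}=\delta_{ab}(\xi+kS)+(-1)^{|b|}J_{ba}\quad\text{for}\quad\col a\le\col b,\qquad L_{b^+b}=-1,
\]
with all other entries zero. For rows $h$ and $i$ set
\begin{equation}\label{e:M}
M_{hi}=\sum L_{a_1b_1}\star L_{a_2b_2}\star\dots\star L_{a_sb_s},
\end{equation}
summed over all sequences with $a_1=(h,1)$, $a_{t+1}=b_t^+$, $\col a_t\le\col b_t$ and $b_s=e_i$. The factors involve disjoint sets of columns, so their coefficients commute and no brackets are needed. Note that $\deg(M_{hi}-\delta_{hi}\xi^{l_i})<l_i$. We write $M_i$ for the $i$-th column of $M$, and similarly for other matrices.

We define columns $W_i$, by induction on $l_i$, so that
\begin{equation}\label{e:monic}
N_{hi}:=W_{hi}-\delta_{hi}\xi^{l_i}\quad\text{has degree less than $l_i$ for all $h$}.
\end{equation}
Let $I=\{j:l_j<l_i\}$. For a column $X$ let $[X]$ be the column indexed by $I$ for which $\deg(X_h-\xi^{l_h}\star[X]_h)<l_h$. For a column $G$ indexed by $I$ put $\mathcal N(G)=\big[\sum_{j\in I}N_j\star G_j\big]$. Now set
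\begin{equation}\label{e:W}
(G_{ji})_{j\in I}=\sum_{s\ge0}(-\mathcal N)^s[M_i],\qquad
W_i=M_i-\sum_{j\in I}W_j\star G_{ji}.
\end{equation}

By \eqref{e:monic} for the shorter rows, $\mathcal N$ strictly decreases $\|G\|=\max_j(l_j+\deg G_j)$. So the series is finite and $1+\mathcal N$ is invertible. We have $l_j+\deg G_{ji}<l_i$, which gives \eqref{e:monic} for $W_i$. Moreover,
\begin{equation}\label{e:uniq}
\Big[\sum_{j\in I}W_j\star G_j\Big]=(1+\mathcal N)G\quad\text{for every }G,
\end{equation}
and hence $[W_i]=0$. Thus $W_i$ is the remainder of $M_i$ on division by the columns of the shorter rows. Discarding the terms that contain a positive power of $S$, we can write
\[
W_{hi}\big|_{S=0}=\delta_{hi}\xi^{l_i}+\sum_{0\le s<\min(l_h,l_i)}W_{hi}^{(s)}\xi^s .
\]
The element $W^{(s)}_{hi}\in V(\p)$ has conformal weight $(l_i-s)/2$ and is polynomial in $k$.

\begin{theorem}\label{t:closed}
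For every $k\in\C$, all elements $W^{(s)}_{hi}$ belong to $W(\bar\g,f,k)$.
\end{theorem}

We prove two lemmas first. Let $\phi^{ab}$ be the ghost $\phi^\alpha$ for $u_\alpha=E_{ab}$, and put $\phi^{ab}=0$ if $\col a\ge\col b$. Let $\Phi$ be the matrix with entries $\phi^{ab}$. The maps $Q$ and $\sigma$ act on matrices entrywise.

\begin{lemma}\label{l:gauge}
We have $QL=L^\sigma\star\Phi+\Phi^\sigma\star L$.
\end{lemma}

\begin{proof}
For $\col a>\col b$ the $(a,b)$ entries of both sides vanish. Put $X_{ab}=\widetilde J_{E_{ba}}$, so that $L_{ab}=\delta_{ab}(\xi+kS)+(-1)^{|b|}X_{ab}$ for all $a,b$. The bracket of a current with a ghost has no $\chi$-term. So their normally ordered product is supercommutative and equals their $\star$-product. For $\col a\le\col b$, formula \eqref{e:QJ} gives
\[
QX_{ab}=-(-1)^{|a|+|b|}\sum_cX_{ac}\star\phi^{cb}-\sum_c(-1)^{|a|+|c|}\phi^{ac}\star X_{cb}-(-1)^{|b|}kS(\phi^{ab}).
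\]
Multiply this by $(-1)^{|b|}$. It remains to note that $L_{ac}$ and $\phi^{ac}$ have parity $|a|+|c|+1$, and that
\[
(\xi+kS)^\sigma\star\phi^{ab}+(\phi^{ab})^\sigma\star(\xi+kS)=-kS(\phi^{ab}).\qedhere
\]
\end{proof}

Let $\Dc_{\le l}$ consist of the elements of $\Dc[\xi]$ whose coefficients lie in the subalgebra generated by the $J_{ab}$ and $\phi^{ab}$ with $\col a,\col b\le l$. Define $\Dc_{\ge l}$ similarly. Lemma~\ref{l:star} gives
\begin{equation}\label{e:assoc}
(P\star P')\star P''=P\star(P'\star P'')\quad\text{for}\quad P\in\Dc_{\le l},\quad P''\in\Dc_{\ge l+1}.
\end{equation}
The entries of $M_i$ and $W_i$ lie in $\Dc_{\le l_i}$.

\begin{lemma}\label{l:QM}
There are $\Gamma_{ji}\in\Dc_{\ge l_j}$ such that $QM_i=\sum_{j:\,l_j<l_i}M_j^\sigma\star\Gamma_{ji}$.
\end{lemma}

\begin{proof}
Consider columns $v$ indexed by the boxes, subject to the equations
\begin{equation}\label{e:sys}
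(L\star v)_a=0\quad\text{for}\quad\col a>1.
\end{equation}
The equation for $a=b^+$ expresses $v_b$ through the $v_c$ with $\col c>\col b$. So a solution is uniquely determined by its entries $v_{e_j}$. The same holds with $L^\sigma$ in place of $L$.

Let $v^i$ be the solution with $v^i_{e_j}=\delta_{ij}$. Then $v^i_b\in\Dc_{\ge\col b+1}$. This entry is a constant for $\col b=l_i$ and is zero for $\col b>l_i$. Moreover, $M_{hi}=(L\star v^i)_{(h,1)}$.

In a nonzero product $(L_{ac}^\sigma\star\phi^{cb})\star v^i_b$ or $((\phi^{ac})^\sigma\star L_{cb})\star v^i_b$, either the entry of $L$ equals $-1$ or \eqref{e:assoc} applies with $l=\col b$. So Lemma~\ref{l:gauge} gives
\[
Q(L\star v^i)=L^\sigma\star w+\Phi^\sigma\star(L\star v^i),\qquad w=Qv^i+\Phi\star v^i .
\]
The second term vanishes by \eqref{e:sys}. Hence $w$ solves \eqref{e:sys} for $L^\sigma$, and $QM_{hi}=(L^\sigma\star w)_{(h,1)}$. Put
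\[
\Gamma_{ji}=w_{e_j}=\sum_b\phi^{e_jb}\star v^i_b .
\]
This element lies in $\Dc_{\ge l_j}$ and vanishes unless $l_j<l_i$.

We claim that $L^\sigma_{ac}\star((v^j_c)^\sigma\star\Gamma_{ji})=(L_{ac}\star v^j_c)^\sigma\star\Gamma_{ji}$. For $\col c<l_j$ this is \eqref{e:assoc}, and otherwise $v^j_c$ is a constant. It follows that $\sum_j(v^j)^\sigma\star\Gamma_{ji}$ solves the same system as $w$ and has the same entries at the boxes $e_j$. So it equals $w$. Applying $L^\sigma$ and taking the entries in the first column proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:closed}]
We show that $QW_i=0$ by induction on $l_i$. In Lemma~\ref{l:QM} substitute $M_j=W_j+\sum_{j'}W_{j'}\star G_{j'j}$. Here $l_{j'}<l_j$, so \eqref{e:assoc} gives
\[
(W_{j'}^\sigma\star G_{j'j}^\sigma)\star\Gamma_{ji}=W_{j'}^\sigma\star(G_{j'j}^\sigma\star\Gamma_{ji}).
\]
Therefore $QM_i=\sum_{j\in I}W_j^\sigma\star Y_j$ for some $Y_j\in\Dc[\xi]$. By Lemma~\ref{l:star} and the induction hypothesis,
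\[
QW_i=\sum_{j\in I}W_j^\sigma\star(Y_j-QG_{ji}).
\]
Since $Q$ does not raise degrees, $[W_i]=0$ implies $[(QW_i)^\sigma]=0$. By \eqref{e:uniq} and the invertibility of $1+\mathcal N$, we get $Y_j=QG_{ji}$ for all $j$. Hence $QW_i=0$.
\end{proof}

\begin{theorem}\label{t:free}
For every odd nilpotent $f\in\gl(m|n)$ and every $k\in\C$, the elements $W^{(s)}_{hi}$ with $0\le s<\min(l_h,l_i)$ freely generate $W(\bar\g,f,k)$.
\end{theorem}

\begin{proof}
The component of $M_{hi}$ with $\wt=0$ is $\delta_{hi}\xi^{l_i}$. By induction in \eqref{e:W}, all $N_{hj}$ and $G_{ji}$ have $\wt\ge\frac12$. Thus, modulo $\wt\ge1$, the entries $W_{hi}$ and $M_{hi}$ differ by a multiple of $\xi^{l_h}$. The leading term of $W^{(s)}_{hi}$ therefore comes from the products in \eqref{e:M} with one factor $J$ and $s$ factors $\xi$. It equals
\[
\sum_{c=1}^{s+1}\pm J_{(i,\,c+l_i-s-1),\,(h,c)} .
\]
By Theorem~\ref{t:closed} this sum is killed by $Q_1$, so it is $J_a$ for some $a\in\g^f$. The sums for different triples $(h,i,s)$ have no terms in common, and their number is $\dim\g^f$. Now apply Proposition~\ref{p:crit}.
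\end{proof}

\begin{example}
If all rows have the same length, then $W=M$. For a single row of length $2n+1$ starting with an even box, $k^sW^{(s)}_{11}$ is the coefficient $W_s$ of the column determinant in \cite[Sec.~5]{MRS}. The normalization here remains valid at $k=0$.

For $l_1=1$ and $l_2=2$, call the boxes $o=(1,1)$, $a=(2,1)$ and $b=(2,2)$. Then $G_{12}=L_{oa}^\sigma$, and
\begin{align*}
W_{11}&=L_{oo},& W_{12}&=L_{oa}\star L_{bb}+L_{ob}-L_{oo}\star L_{oa}^\sigma,\\
W_{21}&=L_{ao},& W_{22}&=L_{aa}\star L_{bb}+L_{ab}-L_{ao}\star L_{oa}^\sigma.
\end{align*}
\end{example}

\subsection{Ordinary $W$-algebras}
Let $f\in\gl_N$ be any nilpotent element, and let $q_c$ be the column heights of its left-justified pyramid. Let $W^k(\gl_N,f)$ be the $W$-algebra \cite{KW} for the even good grading of this pyramid and the invariant form $k\tr(xy)+\tr x\tr y$. We now use operators in $T$, with $S^2$ replaced by $T$ in \eqref{e:star}. We take $\xi$ even and set
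\[
L_{ab}=\delta_{ab}\big(\xi+(k+N-q_{\col a})T\big)+J_{ba}\quad\text{for}\quad\col a\le\col b,\qquad L_{b^+b}=-1 .
\]

\begin{theorem}\label{t:ord}
For every $k\in\C$, the elements $W^{(s)}_{hi}$ defined from this matrix by \eqref{e:M} and \eqref{e:W} freely generate $W^k(\gl_N,f)$.
\end{theorem}

\begin{proof}
We use the reduced complex of \cite[Secs.~2, 4]{KW}, generated by even currents $J_{ba}$ and odd ghosts $\phi^{ab}$. The form on the currents is the given form plus half the difference of the Killing forms of $\g$ and $\g(0)$. So distinct columns are orthogonal, and \eqref{e:assoc} holds.

Let $X$ be the matrix $L$ with the terms containing $\xi$ and $T$ removed. For $\col a\le\col b$ the differential is
\[
QX_{ab}=\sum_c\no{\phi^{cb}X_{ac}}-\sum_c\no{\phi^{ac}X_{cb}}+\Big(k+N-\sum_{t=\col a}^{\col b}q_t\Big)T(\phi^{ab}).
\]
When $X_{ac}$ and $X_{cb}$ are currents and the ghosts are nonzero, $[\phi^{cb}{}_\lambda X_{ac}]=[X_{cb\,\lambda}\phi^{ac}]=\phi^{ab}$. Hence in these cases
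\[
X_{ac}\star\phi^{cb}=\no{\phi^{cb}X_{ac}}+\phi^{ab}T,\qquad
\phi^{ac}\star X_{cb}=\no{\phi^{ac}X_{cb}}+T(\phi^{ab})+\phi^{ab}T .
\]
The first case occurs $n_1=\sum_{\col a\le t<\col b}q_t$ times, and the second $n_2=\sum_{\col a<t\le\col b}q_t$ times. So in the $(a,b)$ entry of $L\star\Phi-\Phi\star L$, the coefficient of $T(\phi^{ab})$ is $k+N-q_{\col a}-n_2$, and that of $\phi^{ab}T$ is $n_1-n_2-q_{\col a}+q_{\col b}=0$. This proves Lemma~\ref{l:gauge} in the present setting, since $L^\sigma=L$ and $\Phi^\sigma=-\Phi$.

The proofs of Lemma~\ref{l:QM} and Theorem~\ref{t:closed} use only that lemma, Lemma~\ref{l:star} and \eqref{e:assoc}. The proofs of Proposition~\ref{p:crit} and Theorem~\ref{t:free} apply with $\wt J_{ba}=\wt T=1$.
\end{proof}

\section{Generators of $W(\bar\g,f_{\rm prin},k)$ for orthosymplectic $\g$}

We consider two series of Lie superalgebras of rank $r$:
\begin{align*}
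B:\quad&\osp(2n-1|2n),\ \ r=2n-1;&&\osp(2n+1|2n),\ \ r=2n;\\
D:\quad&\osp(2n|2n),\ \ r=2n;&&\osp(2n+2|2n),\ \ r=2n+1.
\end{align*}
Identify the Cartan subalgebra $\mathfrak h$ with its dual, and take a basis with $(\epsilon_i|\epsilon_j)=(-1)^{j-1}\delta_{ij}$. The simple roots are all odd. They are the $\epsilon_{j+1}-\epsilon_j$, together with $\epsilon_1$ in series $B$ and $\epsilon_2+\epsilon_1$ in series $D$. The element $f_{\rm prin}$ is the sum of the negative simple root vectors, and the degree of a root vector is half its height. We abbreviate $W(\bar\g,f_{\rm prin},k)$ to $W^k$.

\subsection{Miura transformation}
Put $b_j=J_{\epsilon_j}$. These elements generate a Heisenberg algebra $\Hc$. We identify it, by means of creation operators, with the free supercommutative algebra on the $S^nb_j$. The Miura map $\mu:V(\p)\to\Hc$ kills the $J_a$ for $a$ of negative degree.

For $k\ne0$ and a simple root $\alpha$, let $\Hc_\alpha$ be the Fock module generated by an even vector $\phi$ with
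\[
b_{j(n)}\phi=0,\qquad (Sb_j)_{(n)}\phi=-\delta_{n0}(\alpha|\epsilon_j)\phi\quad(n\ge0),\qquad kS\phi=-J_\alpha\phi .
\]
The screening operator $Q_\alpha:\Hc\to\Hc_\alpha$ is the odd derivation which anticommutes with $S$ and sends $b_j$ to $(\alpha|\epsilon_j)\phi$. Its kernel is a supersymmetric vertex subalgebra. We will use Song's theorem \cite[Thm.~1.1]{S}, in which our $k$ is written $k+h^\vee$:
\begin{equation}\label{e:song}
\mu(W^k)=\bigcap_{\alpha\text{ simple}}\ker Q_\alpha\quad\text{for generic }k .
\end{equation}

We also use Li's decreasing filtration \cite{Li} on $C_-$ and $\Hc$. It counts the total number of operators $T$ in a monomial in the \emph{letters} $T^nz$ and $T^nSz$, where $z$ runs over the generators. The associated graded algebra is free supercommutative on the letters. The next lemma is a supersymmetric form of a standard fact; cf.\ \cite{GSS,N}.

\begin{lemma}\label{l:inj}
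For $k\ne0$ the map $\mu$ is injective on $W^k$.
\end{lemma}

\begin{proof}
Let $u_\beta$ be the positive root vectors, $u^\beta$ the dual negative ones, and $h_\beta=[u_\beta,u^\beta]\ne0$. Call the letters $T^nJ_{u^\beta}$ and $T^nSJ_{u^\beta}$ \emph{normal}. In the graded algebra, modulo normal letters, \eqref{e:QJ} gives
\begin{align*}
QJ_{u^\beta}&\equiv\pm kS\phi^\beta\pm J_{h_\beta}\phi^\beta+\cdots,\\
QSJ_{u^\beta}&\equiv\pm J_{h_\beta}S\phi^\beta\pm(SJ_{h_\beta})\phi^\beta+\cdots,
\end{align*}
where the dots involve ghosts for roots of greater height. Apply $T^n$ for $n\le n_0$. The matrix expressing the results through the ghost letters is block triangular, and its diagonal blocks are the $2\times2$ matrices displayed. Since $k\ne0$ and $J_{h_\beta}$ is odd, it becomes invertible when the even elements $SJ_{h_\beta}$ are inverted.

Suppose that $0\ne w\in W^k$ and $\mu(w)=0$. Let $w_e$ be the component of the symbol of $w$ of lowest degree $e$ in the normal letters. Then $e\ge1$. The component of degree $e-1$ in the equation $Qw=0$ says that the vector of partial derivatives of $w_e$ in the normal letters is annihilated by the matrix above, for large $n_0$. So all these derivatives vanish and $w_e=0$, a contradiction.
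\end{proof}

\subsection{A generating series}
Let $x$ be an even and $\vt$ an odd variable, with $\vt^2=0$. Put
\[
\nu=1/k-1\ \text{ in series }B,\qquad \nu=0\ \text{ in series }D .
\]
On $x^\nu\Hc(\!(x)\!)[\vt]$ consider the operators
\begin{gather*}
D_\pm=\tfrac12S+\vt\partial_x\pm\big(\partial_\vt+\tfrac14\vt T\big),\qquad
b_j^\pm=e^{\pm xT/2}\big(b_j\pm\tfrac12\vt Sb_j\big),\\
B_j=(kD_++b_j^+)(kD_-+b_j^-)+(-1)^{j-1}k/x .
\end{gather*}
Here the series $b_j^\pm$ act by supercommutative multiplication, and $S$ anticommutes with $\vt$. Our generating series is
\[
F_j=B_j\cdots B_2B_1\,x^\nu .
\]

To interpret it, take two points $Z_i=(z_i,\theta_i)$ and use the coordinates
\[
x=z_1-z_2-\theta_1\theta_2,\qquad \vt=\theta_1-\theta_2,\qquad Z_0=\tfrac12(Z_1+Z_2).
\]
A translation covariant series is determined by its value at $Z_0=0$. On these values $D_{Z_1}$ and $D_{Z_2}$ act as $D_+$ and $D_-$, and the creation parts of $b_j(Z_1)$ and $b_j(Z_2)$ act as $b_j^+$ and $b_j^-$. The contraction of $b_j(Z_1)$ with $b_j(Z_2)$ is $(-1)^{j-1}k/x$, and distinct $b_j$ commute. So Wick's theorem gives
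\begin{equation}\label{e:biloc}
F_r=\pm A(Z_1)A(Z_2)\,x^\nu|0\rangle\big|_{Z_0=0},\qquad A(Z)=(kD_Z+b_r(Z))\cdots(kD_Z+b_1(Z)).
\end{equation}

Introduce the following polynomials in $k$:
\[
\gamma_m=k\big(k(\nu-m)+(-1)^m\big),\qquad c_m=\gamma_0\gamma_1\cdots\gamma_{m-1},\qquad c_0=1 .
\]
The $c_m$ are not identically zero. In series $B$ we have $\gamma_{-1}=0$. Let $\bar s\in\{0,1\}$ be the parity of an integer $s$.

\begin{lemma}\label{l:div}
We have $F_j=\sum_{s\ge0}\vt^{\bar s}x^{\nu-j+s}F_{j,s}$, where $F_{j,s}$ has conformal weight $s+\bar s/2$ and is polynomial in $k$. For $s\le j$ this polynomial is divisible by $c_{j-s}$.
\end{lemma}

\begin{proof}
Write $kD_\pm+b_j^\pm=k\vt\partial_x+\nabla_\pm$. Multiplying out gives $B_j=B_j^0+B_j'$, where
\begin{align*}
B_j^0&=k^2(1-2\vt\partial_\vt)\partial_x+(-1)^{j-1}k/x,\\
B_j'&=\nabla_+\nabla_-+k\vt(\partial_xb_j^-)-k\vt(b_j^+-b_j^-)\partial_x .
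\end{align*}
Since $\vt(b_j^+-b_j^-)$ is divisible by $x$, the operator $B'_j$ does not lower the order in $x$. Both operators preserve polynomiality in $k$, because $k\nu$ is a polynomial.

The involution $x^{\nu+n}\vt^e\mapsto(-1)^{n+e}x^{\nu+n}\vt^e$ interchanges the two anticommuting operators $kD_\pm+b^\pm_j$ and changes the sign of $1/x$. So it anticommutes with $B_j$, and $F_j$ has the stated form. The weights follow by homogeneity, with $\Delta(x)=-1$ and $\Delta(\vt)=-\frac12$.

For a term of $F_{j-1}$, with $m=j-1-s$, we find
\begin{equation}\label{e:low}
B_j^0\big(\vt^{\bar s}x^{\nu-m}\big)=(-1)^s\gamma_m\,\vt^{\bar s}x^{\nu-m-1}.
\end{equation}
Thus the coefficient of $x^{\nu-m}$ in $F_j$ is obtained from the coefficients of $x^{\nu-m'}$ in $F_{j-1}$ with $m'\ge m$, and from $\gamma_{m-1}$ times the coefficient of $x^{\nu-m+1}$. Divisibility follows by induction on $j$.
\end{proof}

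Treating $k$ as an indeterminate, define $W_s^{[j]}=F_{j,s}/c_{j-s}$ for $0\le s\le j$. By Lemma~\ref{l:div} these elements can be specialized to any value of $k$. Set $W_s=W_s^{[r]}$ and
\[
\Pf=(kS+b_r)\cdots(kS+b_2)\,b_1 .
\]
Our generating set is
\begin{equation}\label{e:gens}
W_1,\dots,W_r\ \text{ in series }B,\qquad W_1,\dots,W_{r-1},\Pf\ \text{ in series }D .
\end{equation}

\begin{theorem}\label{t:ospin}
For every $k\ne0$, the elements \eqref{e:gens} belong to $\mu(W^k)$.
\end{theorem}

\begin{proof}
Suppose first that $k$ is generic, so that \eqref{e:song} holds and the $c_m$ that occur are nonzero.

Let $\alpha=\epsilon_{j+1}-\epsilon_j$. Then $Q_\alpha b_j=Q_\alpha b_{j+1}=(-1)^j\phi$, and $Q_\alpha$ kills the other $b_i$. We have
\[
(kS+b_{j+1})(kS+b_j)=k^2S^2+k(b_{j+1}-b_j)S+\big(kS(b_j)+b_{j+1}b_j\big).
\]
These coefficients lie in $\ker Q_\alpha$, because $kS\phi=(b_j-b_{j+1})\phi$. Hence so do the coefficients of $A$, including $\Pf$. By \eqref{e:biloc}, so do all coefficients of $F_r$.

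In series $D$, formula \eqref{e:biloc} reads $F_r=\pm\Pf(Z_1)\Pf(Z_2)|0\rangle|_{Z_0=0}$. The automorphism $b_1\mapsto-b_1$ changes the sign of $\Pf$ and interchanges the kernels for $\epsilon_2-\epsilon_1$ and $\epsilon_2+\epsilon_1$. So $\Pf$ and the coefficients of $F_r$ also lie in the remaining kernel.

In series $B$ it remains to consider $\alpha=\epsilon_1$. Direct expansion gives
\[
F_1=\gamma_0x^{\nu-1}+\vt x^\nu G+O(x^{\nu+1}),\qquad G=b_1Sb_1+(k-1)Tb_1 .
\]
From $kS\phi=-b_1\phi$ we obtain $b_1S\phi=0$ and $kT\phi=-(Sb_1)\phi$. By skew-symmetry, $\no{\phi\,Sb_1}=(Sb_1)\phi+T\phi$. Therefore
\[
Q_\alpha G=\no{\phi\,Sb_1}+b_1S\phi+(k-1)T\phi=0,
\]
and $Q_\alpha F_1=O(x^{\nu+1})$. For $j\ge2$ we have $Q_\alpha F_j=B_jQ_\alpha F_{j-1}$, where $B_j$ is defined on series with values in $\Hc_\alpha$ by the same formula. If $Q_\alpha F_{j-1}=O(x^{\nu+1})$, then a term of order $x^\nu$ in $Q_\alpha F_j$ can arise only from \eqref{e:low} with $m=-1$. But $\gamma_{-1}=0$. By induction $Q_\alpha F_r=O(x^{\nu+1})$, which says that $Q_\alpha W_s=0$ for $s\le r$. This settles the generic case.

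Now fix a conformal weight. The corresponding subspace of $W^k$ is the kernel of a matrix polynomial in $k$, and by Proposition~\ref{p:crit} its dimension is constant. By Lemma~\ref{l:inj}, its images under $\mu$ form an algebraic subbundle of a trivial vector bundle over $\C\setminus\{0\}$. A polynomial section which lies in this subbundle for generic $k$ lies in it for all $k\ne0$.
\end{proof}

\begin{theorem}\label{t:ospfree}
For every $k\ne0$, the elements \eqref{e:gens} freely generate $\mu(W^k)\simeq W^k$.
\end{theorem}

\begin{proof}
We first compare conformal weights. Put $n_t=\dim\g(t/2)$. By Proposition~\ref{p:crit}, $W^k$ has $n_t-n_{t+1}$ free generators of weight $(t+1)/2$. Passing from rank $r-1$ to rank $r$ increases $n_0$ by one and adds the following positive roots.
\begin{itemize}
\item In series $B$: one of each height $1,\dots,2r-1$, and one of height $2r$ if $r$ is odd.
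\item In series $D$: one of each height $1,\dots,2r-3$, a second one of height $r-1$, and one of height $2r-2$ if $r$ is even.
\end{itemize}
By induction the weights are $s+\bar s/2$ for $1\le s\le r$ in series $B$. In series $D$ they are $s+\bar s/2$ for $1\le s<r$, together with $r/2$. These are the weights of \eqref{e:gens}. So it suffices to prove that the ordered monomials in the derivatives of \eqref{e:gens} are linearly independent.

Let $\Ic\subset\Hc$ be the ideal generated by the image of $T$. The quotient is the algebra of polynomials on $\C^{r|r}$ in the $b_j$ and $y_j=Sb_j$, and the normally ordered product induces its multiplication. The classes of the elements \eqref{e:gens} and of their images under $S$ define a map $\C^{r|r}\to\C^{r|r}$. We will show that its Jacobian matrix is invertible at a generic point. The Jacobian matrix of the $T$-derivatives of these functions, up to any given order, is block triangular with this matrix on the diagonal. So those derivatives are algebraically independent in the graded algebra of Li's filtration, and the theorem follows.

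Write $b=b_j$ and $y=y_j$. Modulo $\Ic$ we have $\nabla_\pm=(\frac k2S+b)\pm(k\partial_\vt+\frac12\vt y)$. The two summands anticommute, and each has square $ky/2$. Hence
\[
B_j'\equiv\big(k\partial_\vt+\tfrac12\vt y\big)(kS+2b)\pmod{\Ic}.
\]
In particular $F_{j,s}\in\Ic$ for $s>j$. Let $w_s$ and $w'_s$ be the classes of $W_s^{[j-1]}$ and $W_s^{[j]}$, with $w_0=1$ and $w_j=0$. Using \eqref{e:low}, we obtain
\[
w_s'=\begin{cases}w_s-k(kS+2b)w_{s-1}&\text{for even }s,\\[2pt]
-w_s+\frac12y(kS+2b)w_{s-1}&\text{for odd }s.\end{cases}
\]
Let $a_s$ be the even and $o_s$ the odd element of the pair $w_s,Sw_s$, so that $a_0=1$ and $o_0=0$. Then
\begin{align*}
a_s'&=a_s-k^2a_{s-1}-2kb\,o_{s-1},& o_s'&=o_s-2ky\,o_{s-1}+2kb\,a_{s-1}&&(s\text{ even}),\\
a_s'&=-a_s+y^2a_{s-1}-yb\,o_{s-1},& o_s'&=-o_s+\tfrac k2y\,o_{s-1}+yb\,a_{s-1}&&(s\text{ odd}).
\end{align*}
Regard these formulas as a map from $\C^{j|j}$, with coordinates $y,a_1,\dots,a_{j-1}$ and $b,o_1,\dots,o_{j-1}$, to $\C^{j|j}$. At the point where $y=1$ and the other coordinates vanish, the even and odd blocks of its Jacobian matrix are triangular. Their diagonals are
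\[
(2,-k^2,1,-k^2,1,\dots)\qquad\text{and}\qquad(1,-2k,k/2,-2k,k/2,\dots).
\]
So for $k\ne0$ this map is dominant and its Jacobian matrix is generically invertible. Composing over $j=1,\dots,r$ proves the claim for the elements $W_1,\dots,W_r$, in both series. This completes the proof for series $B$.

In series $D$, expand $\Pf(Z_1)\Pf(Z_2)|0\rangle$ about $Z_2=(-x/2,-\vt/2)$. Modulo $\Ic$, the coefficient of $x^0$ in $F_r$ is $\pm(1-\frac12\vt S)\big(\Pf\cdot\Pf+\vt\,(S\Pf)\cdot\Pf\big)$. So the classes of $W_r$ and $SW_r$ are polynomials in those of $\Pf$ and $S\Pf$. The map defined by $W_1,\dots,W_r$ thus factors through the map defined by $W_1,\dots,W_{r-1},\Pf$. By the chain rule, the Jacobian matrix of the latter is also generically invertible.
\end{proof}

\begin{example}
For $\osp(1|2)$ we get the free field superconformal current $G=b_1Sb_1+(k-1)Tb_1$, up to normalization. For $\osp(3|2)$ the generators, of weights $\frac32$ and $2$, are
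\[
W_1=b_2Sb_2+(2k-1)Tb_2-G,\qquad W_2=k(2-k)(Tb_2)b_2-k^2SG-2k\,b_2G .
\]
\end{example}

\end{document}
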